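\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ti}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}[1]{\langle #1\rangle}
\newcommand{\etaf}{\eta_{\mathrm f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dg}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Eigenstate Thermalization for Generalized Wigner Matrices\\ by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

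\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adhikari, Dubova, Xu and Yin that, for a generalized
Wigner matrix and a bounded traceless observable $M$, all overlaps $\Ex{u_i,Mu_j}$ and
$\Ex{u_i,M\overline u_j}$ are at most $N^{-1/2+\xi}$ with overwhelming probability. Earlier
proofs go through local laws for products of resolvents. Ours needs only the standard laws for
one resolvent. For a matrix $V+\sqrt s H$ with a small Gaussian part, we work in the eigenbasis
of $V$ and resample by flipping signs and swapping neighboring coordinates. This turns the
overlaps into linear and quadratic forms in independent signs. One Lindeberg replacement then
removes the Gaussian part. The argument covers the whole spectrum and does not need the square
root condition on the variance matrix assumed in the original theorem.
\end{abstract}

\section{Introduction}

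\subsection{Background and History}

The eigenstates of a chaotic quantum system are expected to spread evenly over the space
available to them. In mathematics this is the Quantum Unique Ergodicity conjecture \cite{RS}.
In physics it is the Eigenstate Thermalization Hypothesis (ETH) \cite{Deutsch,Srednicki}. For
an $N\times N$ Wigner matrix with orthonormal eigenvectors $u_i$, and a bounded deterministic
matrix $M$ of trace zero, ETH is the statement
\begin{equation}\label{eq:eth}
 \max_{i,j}|\Ex{u_i,Mu_j}|\le N^{-1/2+\xi}
\end{equation}
for every $\xi>0$, with overwhelming probability. The exponent $1/2$ is sharp already for the
Gaussian ensembles.

Results for special observables were obtained with the eigenvector moment flow
\cite{BY,BYY,BLque}. Cipolloni, Erd\H os and Schr\"oder \cite{CES} proved \eqref{eq:eth} for
Wigner matrices. Adhikari, Dubova, Xu and Yin \cite{ADXY} extended it to generalized Wigner
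matrices whose variance matrix $S$ has a square root with entries of order $1/N$. Theirs is the
theorem that we reprove. Later work obtained the optimal dependence on $M$ for Wigner matrices
\cite{CEH} and in the bulk of Wigner-type matrices \cite{ER}. Most recently, Erd\H os, Henheik
and Riabov \cite{EHR} treated correlated matrices in all spectral regimes. In particular, it is
already known that the square root condition can be dropped. The contribution of this paper is
the proof.

\subsection{Difficulties of the resolvent method, and how to avoid them}

The proofs in \cite{CES,ADXY,CEH,ER,EHR} all establish a local law for
$\tr[\im G(z_1)M\im G(z_2)M]$, where $G$ is the resolvent. The equation for this quantity
involves longer products of resolvents. If $S$ is not constant, it also involves new
observables, and near the edges one must follow a factor of the density through every term.
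The resulting system is closed by a diagrammatic cumulant expansion, or by a characteristic
flow combined with a comparison argument.

We derive no such equation. Suppose first that $W=V+\sqrt sH$, where $H$ is a GOE or GUE matrix
and $s$ is a small negative power of $N$. In the eigenbasis of $V$, write $B$ for the matrix of
$M$ and $x_i$ for the coordinates of $u_i$. The signs of these coordinates can be resampled
freely, which controls the contribution of the off-diagonal entries of $B$. Summation by parts
turns the contribution of the diagonal into
\[
 \sum_{a<N}T_a\,(y_a-y_{a+1}),\qquad T_a=\sum_{b\le a}B_{bb},\qquad y_a=\overline{x_i(a)}\,x_j(a).
\]
Up to small powers of $N$, we have $|y_a|\le 1/N$, and the single-resolvent law gives
$|T_a|\le1$. Swapping the coordinates $a$ and $a+1$ reverses the sign of the $a$th term. Since
neighboring eigenvalues of $V$ are close, the swap is almost a symmetry, and its bias can be
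computed exactly. This yields the missing factor $N^{-1/2}$. To reach a general $W$, we use a
smooth upper bound for the overlaps whose expectation grows by a factor of at most $1+N^{-2}$
when one matrix entry is replaced.

Several ingredients come from earlier work. Bauerschmidt, Knowles and Yau
\cite[Section 8]{BKY} deduced unique ergodicity for random regular graphs from delocalization
and exact permutation symmetry; that is the closest precedent for our resampling.
Delocalization in the eigenbasis of $V$ is familiar from deformed ensembles \cite{LS,Benigni}.
The smoothing of the overlaps by two resolvents is from \cite{CES}, and Lemma \ref{lem:partial}
uses Pleijel's inversion formula \cite{Pleijel}. Replacement with three matching moments and a
nearly matching fourth is due to \cite{TV,EYYbulk}, and self-consistent comparisons of high
moments appear in \cite{KY,BLdeloc}. To our knowledge, the combination of summation by parts
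with biased swaps is new.

\subsection{Conventions and Notation}

An event has \emph{overwhelming probability} if, for every $D>0$, its probability is at least
$1-N^{-D}$ for large $N$. We write $X\prec Y$ or $X=\mathcal O_\prec(Y)$ if
$|X|\le N^\epsilon Y$ with overwhelming probability for every $\epsilon>0$. These statements
are uniform in all indices, so they survive union bounds over polynomially many of them.

For a matrix $B$, let $\Ex B=N^{-1}\tr B$, let $\|B\|$ be the operator norm, and let
$\|B\|_2^2=\tr B^*B$. The semicircle density is $\rho$ and its Stieltjes transform is $m=m(z)$,
so that $m+1/m=-z$ and $|m|<1$. We use the energy grid $\cE=N^{-1}\mathbb Z\cap[-3,3]$. The GOE
($\beta=1$) and the GUE ($\beta=2$) have density proportional to
$\exp(-\frac{\beta N}4\tr H^2)$.

We use the inequalities of Hoeffding and of Hanson and Wright \cite{RV} in the following form.
If $\zeta_1,\dots,\zeta_N$ are independent, centered, real and uniformly sub-Gaussian, then for
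every deterministic complex vector $\alpha$ and matrix $B$,
\begin{equation}\label{eq:lde}
 \sum_a\alpha_a\zeta_a\prec\|\alpha\|,\qquad \Ex{\zeta,B\zeta}-\E\Ex{\zeta,B\zeta}\prec\|B\|_2 .
\end{equation}
Taking real and imaginary parts extends this to standard complex Gaussian vectors.

\section{Main Results}

We consider real symmetric ($\beta=1$) and complex Hermitian ($\beta=2$) matrices. The $(a,b)$
entry is regarded as a vector in $\R^d$, where $d=2$ if $\beta=2$ and $a\ne b$, and $d=1$
otherwise.

\begin{assumption}\label{asmp}
The entries $(w_{ab})_{a\le b}$ of $W=W^*$ are independent and centered, and the variances
$S_{ab}=\E|w_{ab}|^2$ satisfy $\sum_bS_{ab}=1$ for each $a$. There are positive constants $c$
and $C_k$ such that $\E|\sqrt Nw_{ab}|^k\le C_k$ for all $k$, and the $d\times d$ covariance
matrix of each $w_{ab}$ is at least $(c/N)I$.
\end{assumption}

We call such a $W$ a generalized Wigner matrix. Besides \eqref{eq:lde}, we quote only the
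following single-resolvent estimates. For $|E|\le2$, define $\etaf(E)$ by
$\int_{E-\etaf}^{E+\etaf}\rho=1/N$.

\begin{theorem}\label{thm:local}
Let $Y$ be a generalized Wigner matrix with eigenvalues $\lambda_k$, let $G(z)=(Y-z)^{-1}$ with
$z=E+\ti\eta$, and fix $\epsilon>0$. The following bounds hold uniformly over all such $Y$ with
given constants $c,C_k$.
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorems 2.1, 2.2]{EYYrig}; under moment assumptions,
\cite[Theorem 2.3 and Section 7]{EKYY}.)} For $|E|\le3$ and $N^{-1+\epsilon}\le\eta\le1$, we
have $\Ex{G(z)}-m(z)\prec(N\eta)^{-1}$ and $\max_a|G_{aa}(z)|\prec1$. Moreover,
\begin{equation}\label{eq:rig}
 \|Y\|\le2+\mathcal O_\prec(N^{-2/3}),\qquad
 \sup_{E\in\R}\Big|\#\{k:\lambda_k\le E\}-N\int_{-\infty}^E\rho\,\Big|\prec1 .
\end{equation}
\item[(b)] {\rm(\cite[Theorem 2.5]{EKS}.)} For deterministic $B$ with $\|B\|\le1$, and for
$|E|\le2$ and $N^\epsilon\etaf(E)\le\eta\le N$,
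\begin{equation}\label{eq:avg}
 \Ex{(G(z)-m(z))B}\prec\frac1{N\eta}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (b) is the usual averaged local law, and it is older than the first proof of ETH. It
controls only sums of many diagonal overlaps, and its error is the same for traceless $B$ as
for $B=I$. We use it only in Lemma \ref{lem:partial}.

\begin{theorem}\label{thm:main}
Let $W$ be a generalized Wigner matrix with orthonormal eigenvectors $u_1,\dots,u_N$. Let $M$
be a deterministic Hermitian matrix with $\tr M=0$ and $\|M\|\le1$. For every $\xi>0$, with
overwhelming probability,
\[
 \max_{i,j}|\Ex{u_i,Mu_j}|+\max_{i,j}|\Ex{u_i,M\overline u_j}|\le\frac{N^\xi}{\sqrt N}.
\]
\end{theorem}

\begin{remark}\rm
This contains \cite[Theorem 2.3]{ADXY}. There the entries have subexponential decay, and the
square root condition implies that $S_{ab}$ is of order $1/N$. The off-diagonal entries are
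taken to satisfy $\E w_{ab}^2=0$ (see Section 5.1 there), so their covariance matrix is
$\frac12S_{ab}I$. Some condition on $\E w_{ab}^2$ is necessary in the complex case. Indeed, let
$W_0$ be a real Wigner matrix of even size, and let $U$ be diagonal with half of its entries
equal to $1$ and half equal to $\ti$. Then $M=U^2$ is Hermitian and traceless, while the
eigenvectors $u$ of $UW_0U^*$ satisfy $|\Ex{u,M\overline u}|=1$.
\end{remark}

From now on we fix $M$ as in the theorem, together with
\begin{equation}\label{eq:param}
 0<\tau<1/10,\qquad K=N^{\tau/40},\qquad\text{an integer } p\ge120/\tau .
\end{equation}
Constants may depend on $\tau$ and $p$, and $N$ is large. Note that $|\cE|^{2/p}\le K$.

\begin{definition}
Let $Y$ be Hermitian, with eigenvalues $\lambda_i$ and orthonormal eigenvectors $u_i$. Put
$o_{ij}=|\Ex{u_i,Mu_j}|^2+|\Ex{u_i,M\overline u_j}|^2$, and let $\Lambda(Y)$ be the maximum of
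$o_{ij}$ over $i,j$ and over all choices of the eigenbasis. For $E,E'\in\cE$, set
$P_E=(N^2(Y-E)^2+1)^{-1}$ and
\begin{equation}\label{eq:Xi}
 \Xi_{EE'}(Y)=\tr\big[P_EM(P_{E'}+P_{E'}^t)M\big]
 =\sum_{i,j}\frac{o_{ij}}{(N^2(\lambda_i-E)^2+1)(N^2(\lambda_j-E')^2+1)} .
\end{equation}
Let $\Phi(Y)=\sum_{E,E'\in\cE}\Xi_{EE'}(Y)^p=\|\Xi(Y)\|_{\ell^p}^p$. We call $Y$ \emph{regular}
if $\|Y\|\le3$, every unit eigenvector $u$ satisfies $\|u\|_\infty^2\le K/N$, and
\[
 \sum_k|N(\lambda_k-E)-\ti|^{-1}\le K\qquad\text{for all }E\in\cE .
\]
\end{definition}

Since $0\le\Xi_{EE'}\le2N$, we always have $0\le\Phi\le49N^2(2N)^p$.

\begin{lemma}\label{lem:regular}
A generalized Wigner matrix is regular with overwhelming probability. Every regular $Y$
satisfies
\begin{equation}\label{eq:compare}
 \tfrac14\Lambda(Y)\le\max_{E,E'\in\cE}\Xi_{EE'}(Y)\le K^2\Lambda(Y).
\end{equation}
\end{lemma}

\begin{proof}
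Suppose that $\|Y\|\le3$. Each eigenvalue is then within $1/N$ of some $E\in\cE$. For a
corresponding unit eigenvector $u$ and any $\eta\ge1/N$, the spectral theorem gives
\begin{equation}\label{eq:deloc}
 |u(a)|^2\le2\eta\im G_{aa}(E+\ti\eta).
\end{equation}
Theorem \ref{thm:local}(a) with $\eta=N^{-1+\epsilon}$ now gives $\|u\|_\infty^2\prec1/N$. By
\eqref{eq:rig}, the largest number of eigenvalues in an interval of length $1/N$ is
$\mathcal O_\prec(1)$. Summing over such intervals gives
$\sum_k|N(\lambda_k-E)-\ti|^{-1}\prec\log N$. For the first inequality in \eqref{eq:compare},
keep one term of \eqref{eq:Xi} and take $E,E'$ nearest to $\lambda_i,\lambda_j$. For the second,
use $o_{ij}\le\Lambda$ and $\tr P_E\le K$.
\end{proof}

\begin{theorem}\label{thm:Xi}
Every generalized Wigner matrix $W$ satisfies $\max_{E,E'\in\cE}\Xi_{EE'}(W)\prec1/N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
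Theorem \ref{thm:Xi} and Lemma \ref{lem:regular} give $\Lambda(W)\prec1/N$.
\end{proof}

Our last lemma says that $\Phi$ is stable, in the relative sense, under a change of one entry.
Fix $a\le b$. For $x\in\R^d$, let $\Delta(x)$ be the Hermitian matrix whose $(a,b)$ entry is $x$
and which vanishes outside the positions $(a,b)$ and $(b,a)$. On $\R^d$ and $\C^d$, we write
$|x|$ for the maximum norm.

\begin{lemma}\label{lem:stable}
If $Y$ is regular, then $x\mapsto\Phi(Y+\Delta(x))$ extends holomorphically to the polydisc
$\{x\in\C^d:|x|<K^{-6}\}$, on which
\[
 |\Phi(Y+\Delta(x))-\Phi(Y)|\le\tfrac12\Phi(Y).
\]
\end{lemma}

This deterministic statement is proved in Section \ref{sec:stable}.

\section{Proof of Theorem \ref{thm:Xi} for $W$ Gaussian divisible}\label{sec:gauss}

In this section we prove the bound, up to a factor $N^{14\tau}$, for generalized Wigner matrices
of the form
\begin{equation}\label{eq:divisible}
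 W=V+\sqrt s\,H,\qquad s\asymp N^{-\tau}.
\end{equation}
Here $H$ is a GOE or GUE matrix, according to $\beta$, and is independent of $V$. We assume that
$V/\sigma$ is a generalized Wigner matrix of the same symmetry class, for some deterministic
$\sigma\in[\frac12,\sqrt{1-s}\,]$.

\begin{proposition}\label{prop:gauss}
For $W$ as in \eqref{eq:divisible}, we have $\Lambda(W)\prec s^{-13}/N$. Hence, by Lemma
\ref{lem:regular}, $\max_{E,E'}\Xi_{EE'}(W)\le N^{14\tau-1}$ with overwhelming probability.
\end{proposition}

Write $V=Q\dg(v)Q^*$ with $v_1\le\dots\le v_N$, where $Q$ is a measurable function of $V$ and is
real if $\beta=1$. By the invariance of $H$,
\[
 X:=Q^*WQ=\dg(v)+\sqrt s\,\widehat H,
\]
where $\widehat H=(h_{ab})$ is again a GOE or GUE matrix independent of $V$. Almost surely $X$
has simple spectrum. Its eigenvectors are $x_i=Q^*u_i$.

\subsection{Bounds on partial sums of diagonal overlaps}

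\begin{lemma}\label{lem:partial}
Let $Y$ be a generalized Wigner matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$ and
corresponding orthonormal eigenvectors $q_1,\dots,q_N$. Then
$\max_k\big|\sum_{l\le k}\Ex{q_l,Mq_l}\big|\prec1$.
\end{lemma}

\begin{proof}
Fix $k$ and choose $E\in[-2,2]$ with $N\int_{-2}^E\rho=k$. By \eqref{eq:rig}, the sum differs
from $\tr[M\mathbf 1_{(-\infty,E]}(Y)]$ by $\mathcal O_\prec(1)$ terms of modulus at most one.
As $\tr M=0$, this trace equals $-\tr[M\chi(Y)]$, where
$\chi=\frac12-\mathbf 1_{(-\infty,E]}$.

Fix a small $\epsilon>0$, and let $\eta=N^\epsilon\etaf(E)$ and $z=E+\ti\eta$. For real $x$ and
$\omega=(x-E)/\eta$,
\begin{align*}
 \pi\chi(x)&=\arctan\omega+\frac{\omega}{1+\omega^2}+\mathcal O\Big(\frac1{1+\omega^2}\Big)\\
 &=\int_\eta^\infty\re\frac{1}{x-E-\ti y}\,\dd y+\eta\re\frac1{x-z}
   +\mathcal O\Big(\eta\im\frac1{x-z}\Big).
\end{align*}
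Set $x=\lambda_l$, multiply by $\Ex{q_l,Mq_l}\in[-1,1]$ and sum over $l$. This gives
\[
 \pi\tr[M\chi(Y)]=\int_\eta^\infty\re\tr[MG(E+\ti y)]\,\dd y+\eta\re\tr[MG(z)]
 +\mathcal O\big(\eta\im\tr G(z)\big).
\]
By \eqref{eq:avg} and $\tr M=0$, we have $\tr[MG(E+\ti y)]\prec1/y$ for $\eta\le y\le N$. This
holds simultaneously in $y$, because the trace is $N^3$-Lipschitz in $y$. For $y\ge N$ the
integrand is at most $5N/y^2$ in modulus when $\|Y\|\le3$. So the first two terms are
$\mathcal O_\prec(1)$.

For the last term, Theorem \ref{thm:local}(a) gives $\eta\im\tr G(z)\prec N\eta\im m(z)+1$. The
square root behavior of $\rho$ gives $\im m(z)\le C(2-|E|+\eta)^{1/2}$ and
$N\etaf(2-|E|+\etaf)^{1/2}\le C$. Hence $N\eta\im m(z)\le CN^{3\epsilon/2}$, and $\epsilon$ was
arbitrary.
\end{proof}

\subsection{Bounds on the coordinates $x_i(a)$}

\begin{lemma}\label{lem:coord}
We have $\max_{i,a}|x_i(a)|^2\prec\mu$, where $\mu:=s^{-6}/N$.
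\end{lemma}

\begin{proof}
Let $z=E+\ti\eta$ with $E\in\cE$ and $\eta=s^{-4}/N$, and let $R=(X-z)^{-1}$. By
\eqref{eq:deloc} applied to $X$, it suffices to show that $R_{aa}\prec s^{-2}$. Schur's formula
reads
\[
 1/R_{aa}=v_a+\sqrt s\,h_{aa}-z-s\Ex{h,R^{(a)}h}.
\]
Here $h$ is the $a$th column of $\widehat H$ without its $a$th entry, and $R^{(a)}$ is the
resolvent of the corresponding minor of $X$. The two are independent.

Interlacing and Theorem \ref{thm:local}(a) for $W$ give
$N^{-1}\tr R^{(a)}=\Ex R+\mathcal O((N\eta)^{-1})=m+\mathcal O_\prec(s^4)$. Therefore
$\|R^{(a)}\|_2^2=\eta^{-1}\im\tr R^{(a)}\prec N/\eta$, and \eqref{eq:lde} gives
$\Ex{h,R^{(a)}h}=m+\mathcal O_\prec(s^2)$. Since $h_{aa}\prec N^{-1/2}\le s^3$, we obtain
\[
 1/R_{aa}=v_a-z-sm+\mathcal O_\prec(s^3).
\]
Put $\sigma_0=\sqrt{1-s}$. By \eqref{eq:rig} for $V/\sigma$, there is a real $\phi$ with
$v_a=2\sigma_0\cos\phi+\mathcal O_\prec(s^3)$. Using $z=-m-1/m$, we find
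\[
 2\sigma_0\cos\phi-z-sm=m^{-1}(1+\sigma_0me^{\ti\phi})(1+\sigma_0me^{-\ti\phi}).
\]
Because $|m|<1$, the modulus of the right side is at least $(1-\sigma_0)^2\ge s^2/4$. Thus
$|R_{aa}|\le8s^{-2}$ with overwhelming probability.
\end{proof}

\subsection{Bounds on the overlaps}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Fix $i,j$. Let $B=Q^*MQ$ and $B'=Q^*M\overline Q$, both of norm at most one. Then
\begin{equation}\label{eq:two}
 \Ex{u_i,Mu_j}=\sum_{a,b}\overline{x_i(a)}\,B_{ab}\,x_j(b),\qquad
 \Ex{u_i,M\overline u_j}=\sum_{a,b}\overline{x_i(a)}\,B'_{ab}\,\overline{x_j(b)} .
\end{equation}
We show that both sums are $\mathcal O_\prec(\mu\sqrt{N/s})$, which is the claim. If $\beta=1$,
we may take real eigenvectors, and the two sums coincide.

We use the following principle three times. Let $U$ be a random unitary matrix such that
$(V,UXU^*)$ has the same law as $(V,X)$. The eigenvectors of $UXU^*$ are the $Ux_i$, and the
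moduli of the sums considered below do not depend on the phases of the eigenvectors. So, to bound
such a sum, we may replace $x_i,x_j$ by $Ux_i,Ux_j$, condition on $(V,X)$, and use only the
randomness of $U$.

\medskip\noindent\emph{Step 1: the terms with $a\ne b$.}
Take $U=\dg(\zeta)$, with independent uniform signs $\zeta_a$. This $U$ commutes with $\dg(v)$
and preserves the law of $\widehat H$. The off-diagonal part of either sum in \eqref{eq:two}
becomes $\sum_{a\ne b}\alpha_{ab}\zeta_a\zeta_b$. By Lemma \ref{lem:coord} and
$\|B\|_2,\|B'\|_2\le\sqrt N$, we have $\|\alpha\|_2\prec\mu\sqrt N$. By \eqref{eq:lde}, the
off-diagonal parts are $\mathcal O_\prec(\mu\sqrt N)$.

\medskip\noindent\emph{Step 2: the diagonal of the second sum, for $\beta=2$.}
Take $U$ diagonal, with independent entries uniform on $\{1,\ti\}$. This again preserves the law.
The terms $B'_{aa}\overline{x_i(a)x_j(a)}$ are $\mathcal O_\prec(\mu)$, and they get multiplied by
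the independent uniform signs $\overline{U_{aa}}^{\,2}$. By \eqref{eq:lde}, their sum is
$\mathcal O_\prec(\mu\sqrt N)$.

\medskip\noindent\emph{Step 3: the diagonal of the first sum.}
Put $y_a=\overline{x_i(a)}x_j(a)$ and $T_a=\sum_{b\le a}B_{bb}$. Since $T_N=\tr M=0$,
\[
 \sum_aB_{aa}y_a=\sum_{a<N}\alpha_a,\qquad\alpha_a:=T_a(y_a-y_{a+1}).
\]
The $T_a$ depend only on $V$. Lemma \ref{lem:partial} for $V/\sigma$ and Lemma \ref{lem:coord}
give $\max_a|\alpha_a|\prec\mu$. It suffices to bound $\sum_{a\in J}\alpha_a$, where $J$ is the
set of either the even or the odd indices below $N$.

Given $V$, the matrix $X$ has density
\[
 \varrho(X)\propto\exp\Big(-\frac{\beta N}{4s}\tr X^2+\frac{\beta N}{2s}\sum_av_aX_{aa}\Big).
\]
Let $\pi_a$ denote conjugation by the transposition of $a$ and $a+1$. This is an involution that
preserves Lebesgue measure, and
\[
 \varrho(\pi_aX)=e^{-\kappa_a(X)}\varrho(X),\qquad
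 \kappa_a(X)=\frac{\beta N}{2s}(v_{a+1}-v_a)(X_{a+1,a+1}-X_{aa}).
\]
Consider the move that applies $\pi_a$ with probability $p_a(X)=(1+e^{\kappa_a(X)})^{-1}$ and
otherwise does nothing. Since $\kappa_a(\pi_aX)=-\kappa_a(X)$, we have
$\varrho(X)p_a(X)=\varrho(\pi_aX)p_a(\pi_aX)$. Hence the move preserves the law of $X$ given $V$.

Make this move for each $a\in J$ in turn, and let $U$ be the resulting permutation matrix. The
pairs $\{a,a+1\}$ with $a\in J$ are disjoint, so no move changes the probabilities of the others.
Given $(V,X)$, the moves are therefore independent. The swap $\pi_a$ reverses the sign of
$\alpha_a$ and leaves the other terms indexed by $J$ unchanged. Our sum thus becomes
$\sum_{a\in J}\zeta_a\alpha_a$, where the $\zeta_a$ are conditionally independent signs with
conditional means $1-2p_a=\tanh(\kappa_a/2)$. By \eqref{eq:lde},
\begin{equation}\label{eq:swap}
 \Big|\sum_{a\in J}\zeta_a\alpha_a\Big|\prec\mu\sqrt N+\mu\sum_{a\in J}|\tanh(\kappa_a/2)| .
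\end{equation}

To bound the total bias, write $\delta_a=\sqrt{N/s}\,(v_{a+1}-v_a)\ge0$ and
$g_a=\sqrt N(h_{a+1,a+1}-h_{aa})$. Then $\kappa_a=\frac\beta2(\delta_a^2+\delta_ag_a)$.
Considering $\delta_a\le1$ and $\delta_a>1$ separately, we get
\[
 |\tanh(\kappa_a/2)|\le\min(1,|\kappa_a|)\le\delta_a(1+|g_a|).
\]
Now $\max_a|g_a|\prec1$, and the $\delta_a$ telescope:
\[
 \sum_{a<N}\delta_a=\sqrt{N/s}\,(v_N-v_1)\prec\sqrt{N/s}.
\]
So \eqref{eq:swap} is $\mathcal O_\prec(\mu\sqrt{N/s})$. A union bound over $i,j$ finishes the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm:Xi} for general $W$}

Let $W$ be any generalized Wigner matrix, and put $t=N^{-\tau}$. Moments of an entry mean mixed
moments of its $d$ real coordinates.

\subsection{Matching the moments}

\begin{lemma}\label{lem:match}
There is a generalized Wigner matrix $W'$ of the form \eqref{eq:divisible} such that, for all
$a,b$, the entries $w_{ab}$ and $w'_{ab}$ have the same moments up to order three, and their
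fourth moments differ by $\mathcal O(tN^{-2})$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a centered Gaussian Hermitian matrix with independent entries that have the same
covariance matrices as those of $W$. Let $\theta_{ab}=\theta_{ba}$ equal $(1-t)^{-1}$ with
probability $(1-t)^3$, and $0$ otherwise. Take $W$, $\Gamma$ and the $(\theta_{ab})_{a\le b}$
independent, and set
\[
 w'_{ab}=\theta_{ab}w_{ab}+\sqrt t\,\Gamma_{ab}.
\]
We have $\E\theta_{ab}^2=1-t$, $\E\theta_{ab}^3=1$ and $\E\theta_{ab}^4=1+\mathcal O(t)$, which
gives the statement about moments.

The covariance matrix of an entry of the GOE or GUE is at most $(2/N)I$. By Assumption
\ref{asmp}, we may therefore realize $\Gamma$ as $\Gamma'+\sqrt{c/2}\,H$, where $\Gamma'$ is a
Gaussian matrix with independent entries, independent of $H$. Then $W'=V+\sqrt sH$, with
$s=ct/2$ and $V_{ab}=\theta_{ab}w_{ab}+\sqrt t\,\Gamma'_{ab}$. The entries of $V$ have covariance
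at least $(1-t)(c/N)I$. The variances in each row of $V$ add up to $\sigma^2=1-s$ if $\beta=2$,
and to $\sigma^2=1-s(1+1/N)$ if $\beta=1$. So $V/\sigma$ is a generalized Wigner matrix.
\end{proof}

\subsection{Bounds on $\E\,\Phi$}

\begin{lemma}\label{lem:lindeberg}
For every $D>0$ and large $N$, we have $\E\,\Phi(W)\le3\,\E\,\Phi(W')+N^{-D}$.
\end{lemma}

\begin{proof}
Take $W$ and $W'$ independent, and replace the entries of $W$ on and above the diagonal by those
of $W'$, one at a time. All the intermediate matrices satisfy Assumption \ref{asmp} with common
constants. There are at most $N^2$ steps, and $(1+N^{-2})^{N^2}<3$. So it suffices to show that,
for every $D$, two consecutive matrices $Y,Y'$ satisfy
\begin{equation}\label{eq:step}
 \E\,\Phi(Y)\le(1+N^{-2})\,\E\,\Phi(Y')+\mathcal O(N^{-D}).
\end{equation}

Write $Y=Y_0+\Delta(w)$ and $Y'=Y_0+\Delta(w')$, where $Y_0$ is independent of $w$ and $w'$. Put
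$f(x)=\Phi(Y_0+\Delta(x))$ and $r=K^{-6}/4$. Let $\Omega$ be the event that, for all $x\in\R^d$
with $|x|\le r$ and all multi-indices $\nu$ of order $|\nu|\le5$,
\begin{equation}\label{eq:Omega}
 f(0)\le3f(x),\qquad|\partial^\nu f(x)|\le360\,r^{-|\nu|}f(0).
\end{equation}
This event depends only on $Y_0$. We claim that it occurs whenever $Y$ is regular and
$|w|\le r$. Indeed, by Lemma \ref{lem:stable}, $f$ is then holomorphic on the polydisc $|x|<3r$
and satisfies $|f(x)-f(w)|\le f(w)/2$ there. This gives the first bound in \eqref{eq:Omega}, as
well as $|f|\le3f(0)$ on the polydisc. Cauchy's estimate gives the second bound. By Lemma
\ref{lem:regular} and the moment bounds, $\Omega$ has overwhelming probability.

On $\Omega$, let $f_4$ be the Taylor polynomial of $f$ of degree four at $0$. For $|x|\le r$, we
have $|f(x)-f_4(x)|\le C(|x|/r)^5f(0)$. For $|x|>r$, the deterministic bound on $\Phi$ gives
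$|f(x)-f_4(x)|\le CN^{p+2}(|x|/r)^4$. Since $r\ge N^{-1/4}$, the second case contributes
$\mathcal O(N^{-D})$ to the expectation at $x=w$ or $x=w'$. By Lemma \ref{lem:match}, we obtain
on $\Omega$ that
\[
 \E[f(w)-f(w')\mid Y_0]\le C\big(t\,r^{-4}+N^{-1/2}r^{-5}\big)N^{-2}f(0)+\mathcal O(N^{-D}).
\]
By \eqref{eq:param}, the expression in parentheses is
$\mathcal O(N^{-2\tau/5}+N^{-1/2+3\tau/4})=o(1)$. Also $\mathbb P(|w'|\le r)\ge1/2$, so
\eqref{eq:Omega} gives $f(0)\le6\,\E[f(w')\mid Y_0]$. Taking expectations, and using the
deterministic bound on $\Phi$ outside $\Omega$, we get \eqref{eq:step}.
\end{proof}

\subsection{Proof of Main Result}

\begin{proof}[Proof of Theorem \ref{thm:Xi}]
Proposition \ref{prop:gauss} and the deterministic bound on $\Phi$ give
$\E\,\Phi(W')\le CN^{2+(14\tau-1)p}$. By Lemma \ref{lem:lindeberg}, the same bound holds for $W$
with a larger constant. Markov's inequality yields
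\[
 \mathbb P\Big(\max_{E,E'}\Xi_{EE'}(W)>N^{15\tau-1}\Big)\le N^{(1-15\tau)p}\,\E\,\Phi(W)
 \le CN^{2-\tau p}.
\]
The event on the left does not depend on $p$. The theorem follows, since $\tau$ can be taken
arbitrarily small, and then $p$ arbitrarily large.
\end{proof}

\section{Proof of Lemma \ref{lem:stable}}\label{sec:stable}

\begin{proof}
Fix an orthonormal eigenbasis $(u_k)$ of $Y$, and put $\|A\|_*=\sum_{k,l}|\Ex{u_k,Au_l}|$. This
norm dominates the operator norm. Expanding $A$ and $A'$ in the matrices $u_ku_l^*$, whose
transposes are $\overline u_l\overline u_k^{\,*}$, we see that
\begin{equation}\label{eq:bilinear}
 \big|\tr[AM(A'+A'^{\,t})M]\big|\le2\Lambda(Y)\,\|A\|_*\|A'\|_* .
\end{equation}

Extend $\Delta$ complex linearly to $\C^d$, and let $|x|<K^{-6}$. The matrix $\Delta=\Delta(x)$
has at most two nonzero entries, each of modulus at most $2|x|$. Since $Y$ is regular,
\[
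 |\Ex{u_k,N\Delta u_l}|\le4K^{-5}\qquad\text{for all }k,l.
\]
For $E\in\cE$, the matrices $R_\pm=(N(Y-E)\mp\ti)^{-1}$ are diagonal in the basis $(u_k)$, and
$\|R_\pm\|_*\le K$. Multiplying out in this basis gives
$\|R_\pm(N\Delta R_\pm)^n\|_*\le K(4K^{-4})^n$. Hence the Neumann series
\[
 R_\pm(x):=(N(Y+\Delta(x)-E)\mp\ti)^{-1}=\sum_{n\ge0}(-1)^nR_\pm(N\Delta R_\pm)^n
\]
converges to a holomorphic function of $x$, and $\|R_\pm(x)-R_\pm\|_*\le8K^{-3}$.

For real $x$, the matrix $P_E(x)=(R_+(x)-R_-(x))/2\ti$ is the matrix $P_E$ associated with
$Y+\Delta(x)$. The trace formula in \eqref{eq:Xi} therefore extends each $\Xi_{EE'}$, and hence
$\Phi$, holomorphically in $x$. We have $\|P_E(0)\|_*\le K$ and
$\|P_E(x)-P_E(0)\|_*\le8K^{-3}$, so \eqref{eq:bilinear} gives
\[
 |\Xi_{EE'}(Y+\Delta(x))-\Xi_{EE'}(Y)|\le CK^{-2}\Lambda(Y).
\]
Recall that $|\cE|^{2/p}\le K$, and that $\Lambda(Y)\le4\|\Xi(Y)\|_{\ell^p}$ by
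\eqref{eq:compare}. It follows that
\[
 \|\Xi(Y+\Delta(x))-\Xi(Y)\|_{\ell^p}\le CK^{-1}\|\Xi(Y)\|_{\ell^p}.
\]
Finally, $|(\alpha+\gamma)^p-\alpha^p|\le(\alpha+|\gamma|)^p-\alpha^p$ for $\alpha\ge0$ and
$\gamma\in\C$. Together with Minkowski's inequality, this gives
\[
 |\Phi(Y+\Delta(x))-\Phi(Y)|\le\big((1+C/K)^p-1\big)\Phi(Y)\le\tfrac12\Phi(Y)
\]
for large $N$.
\end{proof}

\end{document}
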